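\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\nm}{\dot{\tau}}
\newcommand{\cc}{{}^{\frown}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\acl}{acl}

\begin{document}

\title{Ground model copies of linear orders and of stable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

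\begin{abstract}
Let $P$ be a forcing notion, and consider $P$-names for countable structures whose isomorphism type is independent of the generic filter. Kaplan and Shelah showed that all such structures have copies in the ground model iff $P$ does not collapse $\aleph_2$ to $\aleph_0$. They left open the case of linear orders. We prove in ZFC that for linear orders, and also for trees, the exact criterion is that $P$ does not collapse $(\cont)^+$ to $\aleph_0$. We also solve their other problem, by showing that the failure at $\aleph_2$ occurs for atomic models of stable theories. Whether it occurs for superstable theories is independent of $\mathrm{ZFC}+\cont=\aleph_2$.
\end{abstract}

\maketitle

\section{The question}\label{sec:question}

This paper is about a question of Zapletal. Let $P$ be a forcing notion, let $L\in\Vv$ be a language which $P$ makes countable, and let $\nm$ be a $P$-name for a countably infinite $L$-structure. The two coordinates of $P\times P$ give two versions $\nm_1,\nm_2$ of this name. As in \cite{KS}, $(P,L,\nm)$ has the \emph{isomorphism property} if $P\times P\Vdash\nm_1\cong\nm_2$.
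\begin{itemize}
\item[$(\star)$] If $(P,L,\nm)$ has the isomorphism property, must $\nm$ have a \emph{copy in $\Vv$}, that is, a structure $N\in\Vv$ with $P\Vdash\nm\cong\check N$?
\end{itemize}

\begin{defn}
$P$ is \emph{good for} a class of structures if $(\star)$ has a positive answer whenever $\nm$ is forced to be in this class. $P$ \emph{collapses $\kappa$ to $\aleph_0$} if every condition forces $\check\kappa$ to be countable.
\end{defn}

The main theorem of Kaplan and Shelah \cite[Corollary 4.5]{KS}, found independently by Knight, Montalb\'an and Schweber \cite{KMS}, says that $P$ is good for all structures iff it does not collapse $\aleph_2$ to $\aleph_0$. The negative half rests on an example of Laskowski and Shelah \cite{LS}. There are classes for which every $P$ is good, such as rigid structures \cite{KMS} and refining equivalence relations \cite{URL}. See \cite[Chapter 2]{LZ} and the survey \cite{Shani} for the general theory.

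Two problems remained in \cite{KS}. The first is $(\star)$ for linear orders \cite[Section 5 and Problem 5.16]{KS}. The answer is negative, and there is again an exact criterion, with a different cardinal.

\begin{thm}\label{thm:orders}
The following are equivalent for a forcing notion $P$.
\begin{enumerate}
\item $P$ does not collapse $(\cont)^+$ to $\aleph_0$.
\item $P$ is good for linear orders.
\item $P$ is good for trees.
\item $P$ is good for all expansions of linear orders and of trees by unary predicates.
\end{enumerate}
\end{thm}

Here a \emph{tree} is a partial order in which the predecessors of each point are well-ordered. No forcing axiom is assumed, and the continuum may have any value. A positive solution for trees is reported, as a private communication, in \cite[Section 5]{KS}. By Theorem \ref{thm:orders}, such a statement needs some restriction on the trees.

The second problem concerns stability. By \cite[Theorem 4.25]{KS}, if Martin's Axiom holds at $\kappa$ for Cohen forcing, $T$ is countable and superstable, $|A|\le\kappa^+$ and the isolated types are dense in $T(A)$, then $T(A)$ has an atomic model. Problem 4.29 there asks whether stability suffices. It does not: the theorem of Laskowski and Shelah holds with a stable theory.

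\begin{thm}\label{thm:stable}
There is a countable stable theory $T$ with a sort $V$, whose elements form an indiscernible set, such that for every infinite $A\subseteq V$ the isolated types are dense in $T(A)$, and $T(A)$ has an atomic model iff $|A|\le\aleph_1$. Consequently, $P$ is good for atomic models of stable theories iff it does not collapse $\aleph_2$ to $\aleph_0$.
\end{thm}

For superstable theories, neither of the two criteria is provable.

\begin{thm}\label{thm:superstable}
Under Martin's Axiom, every superstable theory of size at most $\cont$ in which the isolated types are dense has an atomic model. After adding $\aleph_2$ random reals to a model of CH this fails, even for a theory $T(A)$ with $T$ countable and $|A|=\aleph_2=\cont$.
\end{thm}

Section \ref{sec:prelim} recalls the translation of $(\star)$ to atomic models. Section \ref{sec:orders} proves Theorem \ref{thm:orders}. It also determines for which $\mu$ all theories in the classes $\KK_\mu$, $\KK^+_\mu$ and $\KK^*_\mu$ of \cite{KS} have atomic models. Section \ref{sec:atomic} proves Theorems \ref{thm:stable} and \ref{thm:superstable}.

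\section{Preliminaries}\label{sec:prelim}

Let $T$ be a complete theory with monster model $\C$. A formula over a set $F$ is \emph{complete over $F$} if it isolates a type over $F$. A set is \emph{atomic} if its finite tuples have isolated types. If $F$ is finite and atomic, then $F\cup\{c\}$ is atomic iff $\tp(c/F)$ is isolated. If in addition the isolated types are dense in $T$, then every consistent formula over $F$ is implied by a complete formula over $F$.

\begin{fact}\label{fact:translation}\cite[Sections 2 and 3]{KS}
\begin{enumerate}
\item Let $(P,L,\nm)$ have the isomorphism property. There is a complete theory $T_{\nm}\in\Vv$, with dense isolated types, for which $P$ forces the following: $T_{\nm}$ is countable, and $\nm$ has an expansion, with the same automorphisms, which is an atomic model of $T_{\nm}$. In particular the theory of $\nm$ is in $\Vv$. Moreover, $\nm$ has a copy in $\Vv$ iff $T_{\nm}$ has an atomic model.
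\item Let $T$ be a complete theory with infinite models and dense isolated types, and let $P$ make $T$ countable. Then a name for the countable atomic model of $T$ has the isomorphism property. It has a copy in $\Vv$ iff $T$ has an atomic model.
\end{enumerate}
\end{fact}

\begin{fact}[Knight, Kueker, Shelah; see {\cite[Proposition 4.2]{KS}}]\label{fact:aleph1}
A complete theory of size at most $\aleph_1$ with dense isolated types has an atomic model.
\end{fact}

We will use the following standard criterion.

\begin{lem}\label{lem:bookkeeping}
Let $|T|\le\mu$. Suppose that whenever $B\subseteq\C$ is atomic and $|B|<\mu$, every consistent formula $\varphi(x)$ over $B$ has a realization $c$ such that $B\cup\{c\}$ is atomic. Then $T$ has an atomic model.
\end{lem}

\begin{proof}
Build an atomic set in $\mu$ steps, adding one element at each step. List in advance the pairs consisting of a formula and a finite tuple of indices, each one cofinally often. In this way every consistent formula over the final set gets realized in it, and the Tarski--Vaught test applies.
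\end{proof}

\section{On linear orders and trees}\label{sec:orders}

By a \emph{colored} linear order or tree we mean an expansion of one by unary predicates.

\subsection{Finding a copy in the ground model}

The idea is to attach to each type a region, outside of which new parameters have no effect on it.

\begin{defn}
For a subset $X$ of a linear order, let
\[h(X)=\{y\mid x<y<x'\text{ for some }x,x'\in X\}.\]
For a subset $X$ of a tree, say that $z$ \emph{splits} $X$ if $z\le x$ holds for some but not all $x\in X$, and let
\[h(X)=\{y\mid\text{some }z\le y\text{ splits }X\}.\]
\end{defn}

In both cases $h$ is monotone, and $h(X)$ is first order definable from $X$.

\begin{lem}\label{lem:hull}
Let $M$ be a colored linear order or tree, let $F\subseteq M$, and let $O\subseteq M$ be an orbit of $\Aut(M/F)$.
\begin{enumerate}
\item If $D\cap h(O)=\emptyset$, then $O$ is an orbit of $\Aut(M/F\cup D)$.
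\item If $b\in h(O)$, there are orbits $O_0,O_1\subseteq O$ of $\Aut(M/F\cup\{b\})$ with $h(O_0)\cap h(O_1)=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $|O|>1$. We claim that $O\subseteq h(O)$, and that each $u\notin h(O)$ has the same order relation to all points of $h(O)$.

In a linear order, a least or greatest element of $O$ would be fixed by $\Aut(M/F)$. So there is none, and $h(O)$ is the convex hull of $O$.

In a tree, the elements of $O$ have the same height, so each of them splits $O$, and $O\subseteq h(O)$. Let $u\notin h(O)$. It is not above any point of $h(O)$. Suppose that $u<v\in h(O)$, and let $z\le v$ split $O$. Then $u<z$, so $u$ is below some element of $O$. As $u$ does not split $O$, it is below all of them. Hence $u$ is comparable with every point which splits $O$, and so it is below all of $h(O)$. This proves the claim.

Every $g\in\Aut(M/F)$ maps $h(O)$ onto itself. By the claim, the map which is $g$ on $h(O)$ and the identity elsewhere is an automorphism. It fixes $F\cup D$ and agrees with $g$ on $O$.

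(2) In a linear order, take the orbits of two points of $O$ on opposite sides of $b$.

In a tree, let $z$ be the least element of $h(O)$ with $z\le b$. Then $z$ splits $O$, and $\Aut(M/F\cup\{b\})$ fixes $z$. Let $Z=\{y\mid y\ge z\}$, and choose orbits $O_0\subseteq O\cap Z$ and $O_1\subseteq O\setminus Z$. A point which splits $O_0$ is comparable with $z$ and is not $\le z$, so $h(O_0)\subseteq Z$. Suppose that $z'$ splits $O_1$ and $z'\le y\in Z$. Then $z'\in h(O)$ is comparable with $z$, so $z'\ge z$ by minimality. This puts a point of $O_1$ in $Z$, a contradiction. Thus $h(O_1)\cap Z=\emptyset$.
\end{proof}

The next proof counts the branches of a perfect tree instead of using a category argument. In this it resembles Shelah's theorem on omitting fewer than $\cont$ complete types \cite[Chapter IV, Section 5]{Sh}.

\begin{prop}\label{prop:positive}
If $P$ does not collapse $(\cont)^+$ to $\aleph_0$, then $P$ is good for colored linear orders and colored trees.
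\end{prop}

\begin{proof}
Let $\nm$ be a name for such a structure, with the isomorphism property, and let $T=T_{\nm}$. Since $P$ makes $T$ countable, $|T|\le\cont$. We verify the hypothesis of Lemma \ref{lem:bookkeeping} for $\mu=\cont$. Work in $\Vv$. Let $B\subseteq\C$ be atomic with $|B|<\cont$, and let $\varphi(x)$ be a consistent formula over $B$. Write $h(\psi)$ for $h(\psi(\C))$.

If $F\subseteq B$ is finite and $\psi(x)$ is complete over $F$, then:
\begin{enumerate}
\item[(a)] For finite $D\subseteq B\setminus h(\psi)$, the formula $\psi$ is complete over $F\cup D$.
\item[(b)] For $b\in B\cap h(\psi)$, there are $\psi_0,\psi_1\vdash\psi$, complete over $F\cup\{b\}$, with $h(\psi_0)\cap h(\psi_1)=\emptyset$.
\end{enumerate}
Indeed, each instance of these statements is an absolute property of the type of a finite tuple from $B$. This type is isolated, so it is realized in the countable atomic model of $T$ which expands $\nm[G]$, for a generic $G$. In that model the complete formulas over a finite set define exactly the orbits of its pointwise stabilizer. The automorphisms are those of $\nm[G]$, so Lemma \ref{lem:hull} applies.

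For $s\in2^{<\omega}$ choose a finite $F_s\subseteq B$ and a formula $\psi_s(x)$, complete over $F_s$, so that $\psi_\emptyset\vdash\varphi$, $\psi_{s\cc i}\vdash\psi_s$, and
\[B\cap h(\psi_{s\cc0})\cap h(\psi_{s\cc1})=\emptyset.\]
If $B\cap h(\psi_s)=\emptyset$, use $(F_s,\psi_s)$ again for both successors of $s$. Otherwise use (b).

The sets $B\cap\bigcap_nh(\psi_{\eta\restriction n})$, for $\eta\in2^\omega$, are pairwise disjoint. As $|B|<\cont$, one of them is empty. Fix such an $\eta$, and let $c$ realize $\{\psi_{\eta\restriction n}\mid n<\omega\}$. Let $D\subseteq B$ be finite. The sets $h(\psi_{\eta\restriction n})$ decrease, so one of them is disjoint from $D$. For this $n$, (a) shows that $\tp(c/F_{\eta\restriction n}\cup D)$ is isolated. Hence $D\cup\{c\}$ is atomic.

So $T$ has an atomic model, and $\nm$ has a copy in $\Vv$ by Fact \ref{fact:translation}.
\end{proof}

\subsection{A linear order and a tree with no copy}

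The tree below is a recoding of Laskowski's example \cite[Example 4.12]{KS}. The linear order is a relative of the one in \cite[Theorem 5.12]{KS}, where extra binary relations record the differences between sequences of rationals. With integers in place of rationals, and with markers for the finite sequences, the order itself records these differences.

For $R=\Zz$ or $R=\Zz/2\Zz$, let $H_R$ be the group of automorphisms of the tree $R^{<\omega}$ of the form $g(s\cc k)=g(s)\cc(k+\varepsilon(s))$, where $\varepsilon:R^{<\omega}\to R$. It acts on $R^\omega$ as well.

\begin{lem}\label{lem:backforth}
Let $\theta>0$ be a countable ordinal. Let $(D_\alpha)_{\alpha<\theta}$ and $(D'_\alpha)_{\alpha<\theta}$ be two families, each consisting of pairwise disjoint countable dense subsets of $R^\omega$. Then some $g\in H_R$ maps each $D_\alpha$ onto $D'_\alpha$.
\end{lem}

\begin{proof}
We go back and forth between $\bigcup_\alpha D_\alpha$ and $\bigcup_\alpha D'_\alpha$, using the finite maps $g\restriction X$ with $g\in H_R$ which preserve the index $\alpha$. Given $\eta\in D_\alpha\setminus X$, take an initial segment $s$ of $\eta$ with no extension in $X$, and take $\eta'\in D'_\alpha$ extending $g(s)$. Changing $\varepsilon$ only on extensions of $s$, we can make $g(\eta)=\eta'$ while keeping $g\restriction X$. The other direction is symmetric. Each finite sequence eventually has an extension in $X$, so the successive group elements converge to the required element of $H_R$.
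\end{proof}

\begin{prop}\label{prop:negative}
If $P$ collapses $(\cont)^+$ to $\aleph_0$, then $P$ is good neither for linear orders nor for trees.
\end{prop}

\begin{proof}
Let $\theta$ be the $(\cont)^+$ of $\Vv$. In $\Vv[G]$ it is countable, so we can choose pairwise disjoint countable dense sets $D_\alpha\subseteq R^\omega$ for $\alpha<\theta$. Let $I=R^{<\omega}\cup\bigcup_\alpha D_\alpha$.

First take $R=\Zz$. Order $I$ lexicographically, with each sequence preceding its proper extensions. Give $s\in\Zz^n$ the color $\gamma(s)=n$, and give $\eta\in D_\alpha$ the color $\gamma(\eta)=\omega+\alpha$. Coding the colors much as in \cite[Theorem 5.5]{KS}, let $\nm$ be a name for the linear order
\[J=\sum_{i\in I}\bigl(\Qq+(\gamma(i)+2)+\Qq\bigr).\]
Lemma \ref{lem:backforth}, applied in the extension by $P\times P$, gives the isomorphism property.

Suppose that $J'$ is a copy in $\Vv$. Call two points equivalent if the closed interval between them is well-ordered. This relation and the order types of its classes are absolute. In $J$, the classes with more than one point are exactly the summands $\gamma(i)+2$. So from $J'$ we obtain a colored order $I'\in\Vv$ which is isomorphic to $I$ in $\Vv[G]$. The following hold in $I$, and hence, by absoluteness, they hold of $I'$ in $\Vv$.
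\begin{itemize}
\item There is exactly one point of color $0$.
\item For $n<\omega$, each point of color $n+1$ has a \emph{parent}, the last point of color $n$ before it. The points with a given parent have order type $\Zz$.
\item Between any two points of infinite color there is a point of finite color.
\item Every color $\omega+\alpha$, for $\alpha<\theta$, occurs.
\end{itemize}
For the third item, if $\eta<\eta'$ first differ at $n$, then $\eta<\eta'\restriction(n+1)<\eta'$. By the first two items, the set of points of finite color in $I'$ is countable in $\Vv$. By the third, the other points determine distinct cuts in this set. So $|I'|\le\cont$ in $\Vv$, contradicting the fourth item.

Now take $R=\Zz/2\Zz$. Order $I$ by extension, and put a chain of order type $\alpha$ on top of each $\eta\in D_\alpha$. By Lemma \ref{lem:backforth}, a name for this tree has the isomorphism property. In a copy in $\Vv$, the levels of finite height are finite, and the points of height $\omega$ are determined by their predecessors. So there are at most $\cont$ such points. But the chains above them have $\theta$ different order types, a contradiction.
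\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
By Proposition \ref{prop:positive}, (1) implies (4). Clearly (4) implies (2) and (3). Each of these implies (1) by Proposition \ref{prop:negative}.
\end{proof}

\subsection{The classes $\KK_\mu$, $\KK^+_\mu$ and $\KK^*_\mu$}

Let $\mu$ be infinite. We recall Definitions 5.1 and 5.3 of \cite{KS}. A theory in $\KK_\mu$ is a complete theory, with dense isolated types, of a linear order with at most $\mu$ unary predicates $P_i$ and at most $\mu$ binary predicates $Q_j$. It is subject to three conditions.
\begin{itemize}
\item Each $P_i(x)$ and each $Q_j(x,y)$ is complete.
\item (Additivity.) Each $Q_{j_1}(x,y)\wedge Q_{j_2}(y,z)$ implies some $Q_{j_3}(x,z)$.
\item In the countable atomic model obtained after collapsing $\mu$, the $P_i$ partition the universe and the $Q_j$ partition $<$.
\end{itemize}
The theory is in $\KK^+_\mu$ if, in that model, each $Q_j$ is defined by an $L_{\mu^+,\omega}$-formula which uses only $<$ and the $P_i$. It is in $\KK^*_\mu$ if $<$ alone suffices.

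\begin{fact}\label{fact:Kmu}\cite[Theorem 5.5]{KS}
All theories in $\KK^+_\mu$ have atomic models iff all theories in $\KK^*_\mu$ do, iff every forcing notion which does not collapse $\mu^+$ to $\aleph_0$ is good for linear orders.
\end{fact}

In \cite[Theorem 5.12]{KS} there is a theory in $\KK_\mu$ with no atomic model, for $\mu=(\cont)^+$. We lower this to $\aleph_2$ using derived limits.

Let $W=(W_\alpha,p_{\alpha\beta})$ be an inverse system of $\Qq$-vector spaces indexed by a limit ordinal $\delta$. The groups $\lim^nW$ are the cohomology groups of the complex with terms $\prod_{\alpha_0<\dots<\alpha_n}W_{\alpha_0}$, whose first differentials are
\[(dt)_{\alpha\beta}=p_{\alpha\beta}t_\beta-t_\alpha,\qquad (de)_{\alpha\beta\gamma}=p_{\alpha\beta}e_{\beta\gamma}-e_{\alpha\gamma}+e_{\alpha\beta}.\]

\begin{fact}\label{fact:lim}
If $\delta$ has cofinality $\omega$ and all $p_{\alpha\beta}$ are onto, then $\lim^1W=\lim^2W=0$ and each map $\lim W\to W_\alpha$ is onto; see \cite{Jensen}. For $\delta=\omega_2$ there is a system $X$ with $\lim^3X\ne0$; see \cite{Mitchell}.
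\end{fact}

\begin{prop}\label{prop:additive}
Some theory in $\KK_{\aleph_2}$ has no atomic model.
\end{prop}

\begin{proof}
Embed the system $X$ of Fact \ref{fact:lim} in the injective system $Y_\alpha=\prod_{\xi\le\alpha}X_\xi$. The maps of $Y/X$ are onto, and $\lim^2(Y/X)\cong\lim^3X\ne0$. Let $c$ be a $2$-cocycle of $Y/X$ which is not a coboundary. Close its values under the vector space operations, the maps $p_{\alpha\beta}$, and chosen preimages under these maps. This gives a subsystem $W$ of size at most $\aleph_2$ whose maps are onto, and $c$ is not a coboundary in $W$ either. Fix a group ordering on each $W_\alpha$.

Let $\delta=\omega_2^{\Vv}$, and pass to the extension by the Levy collapse of $\delta$ to $\aleph_0$. There $c=de$ for some $e$. Put $e_{\alpha\alpha}=0$, and put $c_{\alpha\beta\gamma}=0$ when two indices coincide. Let $M_e$ be the ordered sum of the blocks $P_\alpha=\{\alpha\}\times W_\alpha$, for $\alpha<\delta$. For $a=(\alpha,x)<b=(\beta,y)$ set
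\[q(a,b)=p_{\alpha\beta}y-x+e_{\alpha\beta}\in W_\alpha.\]
Let $Q_{\alpha,\beta,w}$ be the set of such pairs with $q(a,b)=w$. Here $\alpha\le\beta$ and $w\in W_\alpha$, with $w>0$ if $\alpha=\beta$. For $a<b<b'$ in $P_\alpha,P_\beta,P_\gamma$ respectively,
\begin{equation}\label{eq:add}
p_{\alpha\beta}\,q(b,b')-q(a,b')+q(a,b)=c_{\alpha\beta\gamma}.
\end{equation}
This gives additivity.

If also $c=de'$, then $e-e'=dt$ for some $t$, and $(\alpha,x)\mapsto(\alpha,x+t_\alpha)$ is an isomorphism $M_e\to M_{e'}$. So a name for $M_e$ has the isomorphism property, and $T=\Th(M_e)$ is in $\Vv$. Translations by elements of $\lim W$ are automorphisms of $M_e$, and they act transitively on each $P_\alpha$. An increasing tuple is determined by its last element together with the predicates $Q_j$ satisfied by its consecutive pairs. Hence each $P_\alpha$, and each consistent conjunction $\bigwedge_iQ_{j_i}(x_i,x_{i+1})$, defines an orbit. Therefore $M_e$ is atomic and $T\in\KK_{\aleph_2}$.

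Suppose that $N\in\Vv$ is an atomic model of $T$. All types realized in $N$ are realized in $M_e$, so $q$ is defined on all increasing pairs of $N$ and satisfies \eqref{eq:add}. Choose $a_\alpha\in P_\alpha^N$ for $\alpha<\delta$. Then $c$ is the coboundary of $(q(a_\alpha,a_\beta))_{\alpha<\beta}\in\Vv$, a contradiction.
\end{proof}

Together with Theorem \ref{thm:orders} and Facts \ref{fact:aleph1} and \ref{fact:Kmu}, this gives the exact ranges.

\begin{cor}
All theories in $\KK_\mu$ have atomic models iff $\mu\le\aleph_1$. All theories in $\KK^+_\mu$, or equivalently in $\KK^*_\mu$, have atomic models iff $\mu\le\cont$.
\end{cor}

\section{On atomic models of stable theories}\label{sec:atomic}

\subsection{A stable example at $\aleph_2$}

We build a stable theory $T^+$ of unary functions, and let $T$ be a reduct which forgets the direction of the functions. Obtaining stability from an orientation in this way is a device of Evans \cite{Evans}. The final counting argument is the one behind Knight's characterization of $\aleph_1$ \cite{Knight}, and the projection onto an indiscernible sort comes from \cite{LS}. The finite configurations are a variant of the regular vines of Bedford and Cooke \cite{BC}.

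\begin{defn}
Let $U$ be a set with functions $f_n:U\to U$ for $n<\omega$. Put
\[C_n(v)=\{v\}\cup\{f_i(v)\mid i<n\}.\]
An \emph{$n$-cell} is either $\emptyset$ or a set $C_m(v)$ with $m\le n$. A \emph{cell} is an $n$-cell for some $n$. Write $v\to w$ if $w=f_n(v)\ne v$ for some $n$. We call $(U,(f_n)_n)$ a \emph{system} if, for all $v$ and $n$:
\begin{enumerate}
\item[(A1)] the relation $\to$ has no directed cycles;
\item[(A2)] either $f_n(v)=v$ or $f_n(v)\notin C_n(v)$;
\item[(A3)] $C_{n+1}(v)\setminus\{v\}$ is an $n$-cell.
\end{enumerate}
A set is \emph{closed} if it is closed under all $f_n$. A system is \emph{locally finite} if every finite set is contained in a finite closed set. A \emph{flag} is a sequence $\emptyset=E_0\subseteq\dots\subseteq E_k$ in which each $E_{n+1}$ is an $n$-cell and $|E_{n+1}\setminus E_n|\le1$.
\end{defn}

By (A2), the sets $C_n(v)$ for $n\le k$ determine $f_i(v)$ for $i<k$.

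Let $L^+$ have two sorts $U$ and $V$, the functions $f_n$, and a function $\pi:U\to V$. Let $T_0$ say that $U$ is a system. We allow empty sorts. The theory $T_0$ is universal, since if $C_{n+1}(v)\setminus\{v\}=C_m(w)$, then $w$ is one of $f_0(v),\dots,f_n(v)$. Let $T^+$ say in addition that $V$ is infinite, and:
\begin{enumerate}
\item[(A4)] for every flag $E_0,\dots,E_k$ and every $a\in V$, there are infinitely many $v$ such that $\pi(v)=a$ and $C_n(v)\setminus\{v\}=E_n$ for all $n\le k$.
\end{enumerate}
To any model of $T_0$ we can add a new point $v$ as in (A4), with $f_n(v)=v$ for $n\ge k$. So every model of $T_0$ extends to a model of $T^+$. This construction preserves local finiteness, and it need not change $V$ if $V$ is already infinite.

\begin{lem}\label{lem:QE}
$T^+$ is complete, eliminates quantifiers, and is stable.
\end{lem}

\begin{proof}
The disjoint union of two models of $T_0$ over a common, possibly empty, substructure is a model of $T_0$. So for completeness and quantifier elimination it suffices to show that any $N\models T^+$ is existentially closed in any extension $N'\models T_0$.

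Consider a quantifier free formula over $N$, involving $f_i$ only for $i<k$, and a solution in $N'$. Let $Y\subseteq U^{N'}$ and $W\subseteq V^{N'}$ be the finite sets of values of its subterms. Put $Z=\bigcup_{y\in Y}C_k(y)$. For $z\in Z$, let $\ell(z)$ be the largest $n\le k$ with $C_n(z)\subseteq Z$. We construct an injection $j:Z\cup W\cup\pi[Z]\to N$ which fixes the points already in $N$, commutes with $\pi$, and satisfies
\[C_n(j(z))=j[C_n(z)]\qquad\text{for }z\in Z\text{ and }n\le\ell(z).\]
Since $\ell=k$ on $Y$, such a $j$ carries the solution into $N$.

Define $j$ first on $W\cup\pi[Z]$, using that $V^N$ is infinite, and on $Z\cap N$. By (A1), we can treat the points $z\in Z\setminus N$ in an order in which $w$ precedes $z$ whenever $z\to w$. When we reach $z$, the sets $E_n=j[C_n(z)\setminus\{z\}]$ for $n\le\ell(z)$ are defined. They form a flag. Indeed, let $n<\ell(z)$. If $C_{n+1}(z)\setminus\{z\}$ is nonempty, it equals some $C_m(w)\subseteq Z$ with $m\le n$. Then $m\le\ell(w)$, so $E_{n+1}=C_m(j(w))$ is an $n$-cell. Now (A4) provides a suitable new value $j(z)$.

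All symbols are unary functions. So the type of an element $x$ over a model $N$ is determined by its type over $\emptyset$ together with, for each term $t$, the element of $N$ equal to $t(x)$, if there is one. There are thus at most $|N|^{\aleph_0}$ types over $N$.
\end{proof}

Let $R_n(x_0,\dots,x_n)$ say that $\{x_0,\dots,x_n\}$ is an $n$-cell, with repetitions allowed. Let $T$ be the theory induced by $T^+$ in the language $L=\{\pi\}\cup\{R_n\mid n<\omega\}$. It is complete and stable, and $V$ is an indiscernible set. Fix an infinite set $A$. By Lemma \ref{lem:QE}, all models of $T^+$ whose sort $V$ contains $A$ give the same theory $T(A)$.

\begin{lem}\label{lem:cells}
Let $D$ be an $n$-cell in a system.
\begin{enumerate}
\item If $x,y\in D$ are distinct, then $x\to y$ or $y\to x$.
\item If $E\subseteq D$ is a cell, then there is a chain of $n$-cells from $E$ to $D$ which adds one point at each step. In particular, $E$ is an $n$-cell.
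\end{enumerate}
\end{lem}

\begin{proof}
Use induction on $|D|$. Let $D=C_m(v)$ with $m\le n$, so that $D\setminus\{v\}$ is an $n$-cell. In (1), either $v\in\{x,y\}$ or the induction hypothesis applies. In (2), it applies if $v\notin E$. If $v\in E=C_l(w)$, then $w=v$, since otherwise $v\to w\to v$. We may then take $l\le m$, and use the chain $C_l(v)\subseteq\dots\subseteq C_m(v)$ with repetitions deleted.
\end{proof}

Call two systems on the same set \emph{equivalent} if they have the same $n$-cells for each $n$.

\begin{rem}\label{rem:replace}
If the subsystem on a closed set $X$ is replaced by an equivalent one, the result is a system equivalent to the original. Indeed, the $n$-cells do not change, and no cycle is created because no arrow leaves $X$. If $X$ is finite, then (A4) is also preserved, since the flags are the same and only finitely many points are affected.
\end{rem}

The next lemma is the reason that cells have isolated types in $T$.

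\begin{lem}\label{lem:reroot}
If $D$ is a cell in a finite system $X$, then $D$ is closed in some equivalent system.
\end{lem}

\begin{proof}
Use induction on $|X|$, and assume $D\ne X$. It suffices to find an equivalent system in which $D$ is contained in a closed proper subset of $X$. Then the induction hypothesis and Remark \ref{rem:replace} finish the proof.

Choose $v$ with no incoming arrow, so that $X\setminus\{v\}$ is closed. If $v\notin D$, we are done. Otherwise $D=C_m(v)$ for some $m$. Let $E$ be the largest of the sets $C_i(v)$.

Suppose that $E\ne X$. By induction, change the system on $X\setminus\{v\}$ so that the cell $E\setminus\{v\}$ is closed. Then $E\supseteq D$ is closed, and we are done.

Suppose that $E=X$. Let $n$ be the largest index with $f_n(v)\ne v$, and let $w=f_n(v)$. Then $C_n(v)=X\setminus\{w\}$, and this set contains $D$. By (A3), $X\setminus\{v\}$ and $X\setminus\{v,w\}$ are $n$-cells. By induction, change the system on $X\setminus\{v\}$ so that $X\setminus\{v,w\}$ is closed. Now $X\setminus\{v\}=C_l(u)$ for some $u$ and some $l\le n$. We must have $u=w$, because $X\setminus\{v,w\}$ is closed. So $C_n(w)=X\setminus\{v\}$, and $f_i(w)=w$ for $i\ge n$.

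Reverse the arrow from $v$ to $w$, by redefining
\[f_n(v)=v,\qquad f_n(w)=v.\]
The only sets $C_i(u)$ which change are $C_i(v)$ and $C_i(w)$ for $i>n$. They were $X$ and $X\setminus\{v\}$, and they become $X\setminus\{w\}$ and $X$. Both $X\setminus\{v\}$ and $X\setminus\{w\}$ are $n$-cells before and after the change. So the $i$-cells are unchanged for every $i$, and (A2) and (A3) still hold. The only new arrow leaves $w$, and no arrow now enters $w$. Hence (A1) holds, and $X\setminus\{w\}\supseteq D$ is closed.
\end{proof}

\begin{lem}\label{lem:isolated}
Let $M\models T^+$ be locally finite with $V^M=A$. If $\bar d$ enumerates a cell of $M$, then the $L$-type of $\bar d$ over $A$ is isolated.
\end{lem}

\begin{proof}
Say that $\bar d$ enumerates the $n$-cell $D$. Let $\chi(\bar x)$ be the formula over $A$ which gives the quantifier free type of $\bar d$ in $R_0,\dots,R_n$ and the values $\pi(d_i)$. It suffices to show that every $\bar d'$ in $M$ which satisfies $\chi$ has the same $L$-type over $A$ as $\bar d$.

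Such a $\bar d'$ enumerates an $n$-cell $D'$. By Lemma \ref{lem:cells}(2), for every $m$ the map $\bar d\mapsto\bar d'$ matches the $m$-cells inside $D$ with those inside $D'$. Apply Lemma \ref{lem:reroot} and Remark \ref{rem:replace} to a finite closed set containing $D\cup D'$. We obtain models $M_1,M_2\models T^+$, with the same $L$-reduct as $M$, such that $D$ is closed in $M_1$ and $D'$ is closed in $M_2$. By Remark \ref{rem:replace} again, we may replace the system on $D'$ in $M_2$ by the image of the system on $D$ in $M_1$.

Now $\bar d\mapsto\bar d'$, together with the identity on $A$, is an isomorphism between substructures of $M_1$ and $M_2$. By Lemma \ref{lem:QE} it is elementary, and so it preserves $L$-formulas in the common reduct.
\end{proof}

\begin{lem}\label{lem:dense}
Every consistent formula $\varphi$ of $T(A)$ has a realization, in some locally finite $M\models T^+$ with $V^M=A$, whose coordinates of sort $U$ lie in a single cell.
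\end{lem}

\begin{proof}
In $T^+$, the formula $\varphi$ is equivalent to a quantifier free one. Say that it involves $f_i$ only for $i<k$. Realize it in a locally finite model with $V=A$, and let $X$ be a finite closed set containing the coordinates of sort $U$. Enumerate $X=\{v_1,\dots,v_r\}$ so that each $X_j=\{v_1,\dots,v_j\}$ is closed. We will make $X$ a cell by changing only the functions $f_i$ with $i\ge k$. Any extension of the resulting structure $(X,A)$ to a locally finite model of $T^+$ with $V=A$ is then as required.

First make $f_i$ the identity for all $i\ge k$. This leaves a system. Suppose that we have made $X_j$ an $n$-cell, where $n\ge k$, and let $v=v_{j+1}$. The set $E=C_k(v)\setminus\{v\}$ is a cell contained in $X_j$. By Lemma \ref{lem:cells}(2), we can list $X_j\setminus E$ as $u_0,\dots,u_{t-1}$ so that every $E\cup\{u_0,\dots,u_i\}$ is an $n$-cell. Redefine $f_{n+i}(v)=u_i$ for $i<t$. For every $m$, all the previous $m$-cells remain $m$-cells, and arrows still lead to earlier points. So we again have a system, and in it $X_{j+1}=C_{n+t}(v)$ is a cell.
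\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Lemmas \ref{lem:isolated} and \ref{lem:dense}, the isolated types are dense in $T(A)$. If $|A|\le\aleph_1$, there is an atomic model by Fact \ref{fact:aleph1}.

Conversely, let $N\models T(A)$ be atomic, and let $x,y\in U^N$ be distinct. By Lemma \ref{lem:dense}, for some $n$ the formula isolating $\tp(xy/A)$ is consistent with ``$x$ and $y$ lie in a common $n$-cell''. Hence it implies this. Embed $N$ elementarily in the reduct of a model of $T^+$. By Lemma \ref{lem:cells}(1), in that model $x\to y$ or $y\to x$ for all distinct $x,y\in U^N$.

Suppose that $|A|\ge\aleph_2$. Since $\pi$ is onto, $|U^N|\ge\aleph_2$. Take $Y\subseteq U^N$ of size $\aleph_1$, and take $x\in U^N$ outside $\bigcup_{y\in Y}\bigcup_nC_n(y)$. Then $Y\subseteq\{f_n(x)\mid n<\omega\}$, which is absurd.

The last assertion of the theorem follows from Fact \ref{fact:translation}(2), applied to $T(A)$ with $|A|=\aleph_2$, and from \cite[Corollary 4.3]{KS}.
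\end{proof}

\subsection{Superstable theories}

The first half of Theorem \ref{thm:superstable} extends \cite[Theorem 4.25]{KS} to uncountable languages. We follow the proof given there, with a measure taking the place of countability.

\begin{prop}\label{prop:MA}
Assume Martin's Axiom. If $T$ is superstable, $|T|\le\cont$ and the isolated types are dense in $T$, then $T$ has an atomic model.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:bookkeeping}. Let $B$ be atomic with $|B|<\cont$, and let $\varphi(x)$ be a consistent formula over $B$. Choose a consistent $\psi\vdash\varphi$ over $B$ of least $R^\infty$-rank. We may assume that $\psi$ is complete over a finite $F\subseteq B$. Let $S$ be the set of consistent formulas over $B$ which imply $\psi$, ordered by implication. They all have the same rank as $\psi$, so none of them forks over $F$ \cite[III, Lemma 1.2]{Sh}.

The space of global types which contain $\psi$ and do not fork over $F$ is a homogeneous space of the compact group $\Aut(\acl^{\mathrm{eq}}(F)/F)$. Haar measure therefore induces a probability measure on it which is positive on nonempty open sets. Each member of $S$ defines such a set, and incompatible members define disjoint sets. Thus $S$ has the countable chain condition.

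For each finite $D\subseteq B$, the formulas which are complete over some finite subset of $B$ containing $D$ are dense in $S$. Take a filter meeting all these dense sets, and let $c$ realize it. Then $c$ satisfies $\varphi$, and $B\cup\{c\}$ is atomic.
\end{proof}

After Proposition \ref{prop:positive}, one might expect that Martin's Axiom is unnecessary here. We show that it cannot be dropped. Recall that a subset of a Polish space is \emph{universally null} if it is null for every Borel probability measure which vanishes on points.

Let $\Gamma=(2\times2)^{<\omega}$. For $s\in\Gamma$, let $\hat s\in2^{<\omega}$ be its sequence of second coordinates. Let $H$ be the group of automorphisms of $\Gamma$ of the form
\[g(s\cc(i,j))=g(s)\cc(i+\varepsilon(s),j),\qquad\varepsilon:\Gamma\to\Zz/2\Zz.\]
Enumerate $2^{<\omega}=\{t_k\mid k<\omega\}$. For $f\in\omega^\omega$, let $Q_f$ be the tree of those finite binary sequences which extend none of the sequences $t_k\cc1\cc0^{f(k)}$. It contains every $0^n$, and every sequence has an extension outside it.

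We define spaces of subtrees of $\Gamma$, all containing the root.
\begin{itemize}
\item $K$ consists of the trees in which each node $s$ has exactly the immediate successors $s\cc(i,0)$ and $s\cc(i,1)$, for some $i$ depending on $s$.
\item $K_f$ consists of the trees in which each node $s$ with $\hat s\in Q_f$ has exactly the immediate successors $s\cc(i,0)$ and $s\cc(1-i,1)$, for some $i$ depending on $s$, and all other nodes are terminal.
\end{itemize}
These are Cantor spaces on which $H$ acts. All their members are infinite, and $s\mapsto\hat s$ is injective on each member. Two trees are \emph{almost disjoint} if their intersection is finite, that is, if they are disjoint at some level.

\begin{lem}\label{lem:orbits}
Consider a finite product of spaces, each equal to $K$ or to some $K_f$.
\begin{enumerate}
\item The pairwise almost disjoint tuples are dense in the product.
\item If the trees in $\bar z$ are pairwise disjoint at level $n$, and $\bar z'$ agrees with $\bar z$ up to level $n$, then $g\bar z=\bar z'$ for some $g\in H$ which is the identity up to level $n$.
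\end{enumerate}
\end{lem}

\begin{proof}
(1) Almost disjointness is an open condition, so it suffices to treat two trees, given up to some level. We work separately above each common node $s$ of that level.

If both trees are to be in $K$, or neither is, then either $s$ is terminal in one of them, or we can choose opposite values of $i$ at $s$. In both cases there is no common successor. If one is to be in $K$ and the other in $K_f$, then a common node $s$ with $\hat s\in Q_f$ has exactly one common successor, and we can prescribe its second coordinate. So we can lead the common path out of $Q_f$, where it ends.

(2) Put $\varepsilon=0$ below level $n$, and continue by induction on the level. A node $s$ of length at least $n$ belongs to at most one $z_l$. If it belongs to $z_l$, then inductively $g(s)\in z'_l$, and we choose $\varepsilon(s)$ so as to match the successors of $s$ in $z_l$ with those of $g(s)$ in $z'_l$.
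\end{proof}

Fix $\mathcal D\subseteq\omega^\omega$, of size the dominating number $\mathfrak d$, which is cofinal in the pointwise order.

\begin{lem}\label{lem:null}
Let $S\subseteq K$ be pairwise almost disjoint. Suppose that for each $f\in\mathcal D$, some $y_f\in K_f$ is almost disjoint from every member of $S$. Then $S$ is universally null.
\end{lem}

\begin{proof}
Otherwise the subspace $S$ carries a Borel probability measure $\nu$ which vanishes on points. For $s\in\Gamma$, let $S_s=\{x\in S\mid s\in x\}$, and let $\delta_n=\max_{|s|=n}\nu(S_s)$. This sequence is non-increasing, and it tends to $0$. Indeed, if it did not, K\"onig's lemma would give a branch $\eta$ of $\Gamma$ with $\nu(\bigcap_nS_{\eta\restriction n})>0$, while this intersection has at most one point.

Choose $f\in\mathcal D$ with $\sum_k\delta_{f(k)}<1$. For $x\in S$, a longest node of $x\cap y_f$ is terminal in $y_f$, as otherwise it would have a common successor. So $S$ is covered by the sets $S_s$ with $s$ terminal in $y_f$. Each such $s$ has $\hat s=t_k\cc1\cc0^{f(k)}$ for some $k$, and there is at most one such $s$ for each $k$. Hence $\nu(S)\le\sum_k\delta_{f(k)}<1$, a contradiction.
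\end{proof}

\begin{prop}\label{prop:null}
Suppose that $\lambda\ge\mathfrak d$ and that there is no universally null set of size $\lambda$. Then there are a countable superstable theory $T$ and a set $A$ of size $\lambda$ such that the isolated types are dense in $T(A)$, but $T(A)$ has no atomic model.
\end{prop}

\begin{proof}
Let $A$ be the disjoint union of $\lambda$ and $\mathcal D$, and write $K_a=K$ for $a\in\lambda$. The structure $M$ has the sorts $V=A$ and $U=\{(a,z)\mid a\in A,\ z\in K_a\}$, and one finite sort for each level of $\Gamma$. It carries:
\begin{itemize}
\item the projection $\pi:U\to V$;
\item the relations $s\in z$ between the finite sorts and $U$;
\item all $H$-invariant relations on finite products of the finite sorts;
\item the predicates $\lambda$ and $\{f\in\mathcal D\mid t\in Q_f\}$ on $V$, for $t\in2^{<\omega}$.
\end{itemize}
The theory $T=\Th(M)$ is countable, and $H$ acts on $M$ by automorphisms which fix $A$ pointwise.

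Name the elements of the finite sorts for a moment. What remains is $\pi$, together with unary predicates on $U$ and $V$. Consider the reduct with only the predicate $\lambda$ and those for $|s|\le n$ and $|t|<n$. The predicates satisfied by $a$ determine which truncations to level $n$ occur in the fiber over $a$, and each one which occurs does so $\cont$ times. So every isomorphism between finite substructures of this reduct extends to an automorphism. As the reduct is uniformly locally finite and its language is finite, it eliminates quantifiers.

This has two consequences. First, there are at most $|N|+\cont$ types over any model $N$, so $T$ is superstable. Second, the truth of a given formula at distinct points $(a_l,z_l)$ of $U$, with the other arguments fixed, depends only on the $a_l$ and on finitely many levels of the $z_l$.

By Lemma \ref{lem:orbits}(1), it follows that every consistent formula over $A$ has a realization in $M$ whose distinct coordinates of sort $U$ have pairwise almost disjoint trees. The type of such a tuple over $A$ is isolated. To see this, take a level $n$ at which the trees are pairwise disjoint, and which is above all coordinates from the finite sorts. One formula over $A$ can specify the equalities, the coordinates in $V$, the values of $\pi$, and the $H$-orbit of the configuration formed by the trees truncated to level $n$ and the coordinates from the finite sorts. By Lemma \ref{lem:orbits}(2), this formula defines a single $H$-orbit in $M$. So the isolated types are dense in $T(A)$.

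Suppose that $N\models T(A)$ is atomic. Embed $M$ and $N$ over $A$ in a common elementary extension, thereby identifying their finite sorts. For $a\in A$, choose $u_a\in U^N$ with $\pi(u_a)=a$, and let $z_a\subseteq\Gamma$ be the set of nodes related to $u_a$. Each truncation of $z_a$ is a truncation of a member of $K_a$, so $z_a\in K_a$. For $a\ne b$, the formula isolating $\tp(u_au_b/A)$ is realized in $M$ by a pair of trees which are disjoint at some level. Hence $z_a$ and $z_b$ are disjoint at that level too. By Lemma \ref{lem:null}, $\{z_a\mid a\in\lambda\}$ is a universally null set of size $\lambda$, a contradiction.
\end{proof}

\begin{fact}[Laver; see \cite{Miller,LNS}]\label{fact:Laver}
After forcing over a model of CH with the measure algebra which adds $\aleph_2$ random reals, every universally null set has size at most $\aleph_1$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:superstable}]
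The first assertion is Proposition \ref{prop:MA}. In the model of Fact \ref{fact:Laver} we have $\mathfrak d=\aleph_1$ and $\cont=\aleph_2$, so Proposition \ref{prop:null} applies with $\lambda=\aleph_2$.
\end{proof}

Thus the least size of a superstable theory with dense isolated types and no atomic model is $(\cont)^+$ under Martin's Axiom, by Proposition \ref{prop:MA} and \cite[Example 4.12]{KS}. In the random model it is $\aleph_2=\cont$. We have not determined it in general.

\begin{problem}
Can this cardinal be expressed in terms of the usual cardinal invariants of the continuum?
\end{problem}

\end{document}
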